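\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\cp}{\mathcal{P}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The class $\cp$ and one-point extensions]{The class $\cp$ of Kontsevich and Soibelman is not generated by one-point extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the class $\cp$ of quivers, which is generated by mutations and triangular extensions, is strictly larger than Ladkani's class $\cp'$, which is generated by mutations and one-point extensions. The two classes agree on quivers with $n$ vertices if and only if $n\leq 5$. More generally, $\cp$ is not generated by triangular extensions in which one part has bounded size, and we determine the sizes which are needed for each $n$. The proof uses a family of quivers, called uniform quivers, for which a single reddening sequence records all the triangular extensions in the mutation class.
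\end{abstract}

\maketitle

\section{Introduction}

Mutation of quivers was introduced by Fomin and Zelevinsky \cite{FZ1} and lifted to quivers with potentials by Derksen, Weyman and Zelevinsky \cite{DWZ1}. In their work on Donaldson--Thomas invariants, Kontsevich and Soibelman \cite[Section 8.4]{KS} singled out the smallest class $\cp$ of quivers which contains the quiver with one vertex and is closed under mutations and triangular extensions. Many properties can be proved for this class by induction. For instance, a quiver in $\cp$ has a rigid potential with finite-dimensional Jacobian algebra \cite{KS,La}, and it has a reddening sequence \cite{BM}.

Ladkani \cite{La} determined the quivers of finite mutation type which belong to $\cp$. He also introduced the subclass $\cp'$, in which the only triangular extensions allowed are those adding a single source or sink \cite[Remark 4.21]{La}. These correspond to one-point extensions and coextensions of Jacobian algebras. Bucher and Machacek \cite{BM} compared both classes with the Banff quivers of Muller \cite{Mu1}, and formulated separate conjectures for $\cp'$ and $\cp$ on the equality of cluster algebras and upper cluster algebras. Ervin and Jackson \cite{EJ} then proved that every Banff quiver belongs to $\cp'$. To the best of our knowledge, it has remained open whether $\cp'=\cp$.

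The difficulty is that mutation often simplifies a triangular extension. In order to show that a quiver is not in $\cp'$, one has to control the sources and sinks of all the quivers in a mutation class, which is usually infinite. For quivers with at least two arrows between any two vertices, such control is provided in many cases by the forks of Warkentin \cite{Wa} and by the methods of Fomin and Neville \cite{FN}. Closest to our setting is the work of Ervin and Neville \cite{EN}, who construct mutation cycles from reddening sequences of triangular extensions. Here we use reddening sequences as an obstruction to the existence of triangular extensions.

In this paper, we prove that $\cp'\neq\cp$, and we measure the difference between the two classes. Define the \emph{width} of a quiver in $\cp$ to be the least $m\geq1$ such that the quiver can be built by mutations and by triangular extensions in which one of the two parts has at most $m$ vertices, see Definition \ref{def classes}. Thus $\cp'$ consists of the quivers of width $1$. We call a quiver \emph{uniform} if, for some $d\geq2$, the number of arrows between any two vertices is divisible by $d$ but not by $d^2$.

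First, we show that a uniform quiver has at most one reddening sequence without immediate repetitions, see Proposition \ref{prop reddening word}. Read cyclically and reduced, this sequence is an invariant of the mutation class. Second, we prove that the triangular extensions in the mutation class correspond to the ways of cutting this cyclic word into two pieces with no common letter, see Theorem \ref{thm criterion} and Corollary \ref{cor cuts}. This characterizes the uniform quivers in $\cp$ and determines their widths, see Theorem \ref{thm words}. Third, we prove our main result: the widths of the quivers in $\cp$ with $n$ vertices are exactly $1$ and the integers $m$ with $3\leq m\leq n/2$, see Theorem \ref{thm main}. In particular, the smallest quivers in $\cp\setminus\cp'$ have six vertices. One of them is given in Example \ref{example six}.

\section{Preliminaries}

Throughout, quivers are finite and nonempty, and have no loops or oriented $2$-cycles. We write $[a]_+=\max(a,0)$, and $E$ denotes an identity matrix.

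\subsection{Mutations and triangular extensions}

Let $Q$ be a quiver with vertex set $I$. Its exchange matrix $B(Q)=(b_{ij})_{i,j\in I}$ is given by
$$b_{ij}=\sharp\{\text{arrows }j\rightarrow i\}-\sharp\{\text{arrows }i\rightarrow j\}.$$
An \emph{extension} of $B(Q)$ is an integer matrix obtained by appending rows to $B(Q)$. Its \emph{mutation} $\mu_k$ at $k\in I$ is the matrix with entries
\begin{equation}\label{eq mutation}
b'_{ij}=\begin{cases}-b_{ij}&\text{if }i=k\text{ or }j=k,\\
b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+&\text{otherwise.}\end{cases}
\end{equation}
The quiver $\mu_k(Q)$ is defined by $B(\mu_k(Q))=\mu_k(B(Q))$. It has the same vertex set as $Q$. For $J\subseteq I$, we denote by $Q|_J$ the full subquiver on $J$.

Let $W_I$ be the group generated by the letters $i\in I$ subject to the relations $i^2=1$. For $J\subseteq I$ we regard $W_J$ as a subgroup of $W_I$. Each element of $W_I$ is represented by a unique \emph{reduced} word, that is, a word in which adjacent letters are different, and we identify the element with this word. Since mutations are involutions,
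$$\mu_w=\mu_{k_l}\cdots\mu_{k_2}\mu_{k_1}$$
depends only on the element $w=k_1k_2\cdots k_l$ of $W_I$. A reduced word of length at least two is \emph{cyclically reduced} if its first and last letters are different. Two such words are conjugate in $W_I$ if and only if they are cyclic rotations of each other \cite[Chapter IV, Theorem 1.4]{LS}.

By a \emph{partition} $(J,K)$ of $I$ we mean an ordered pair of nonempty sets with $I=J\sqcup K$. It is a \emph{triangular decomposition} of $Q$ if there is no arrow from $K$ to $J$. In this case $Q$ is called a \emph{triangular extension} of $Q|_J$ and $Q|_K$.

\begin{definition}\label{def classes}
For $m\geq1$, let $\cp^{(m)}$ be the smallest class of quivers such that:

(a) the quiver with one vertex is in $\cp^{(m)}$;

(b) $\cp^{(m)}$ is closed under isomorphisms and mutations;

(c) a triangular extension of two quivers in $\cp^{(m)}$, at least one of which has at most $m$ vertices, is in $\cp^{(m)}$.

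\noindent Then $\cp'=\cp^{(1)}$ is the class of \cite{La}, and $\cp=\bigcup_{m\geq1}\cp^{(m)}$ is the class of \cite{KS}. The \emph{width} of $Q\in\cp$ is the least $m$ with $Q\in\cp^{(m)}$.
\end{definition}

So a quiver $Q$ with at least two vertices is in $\cp^{(m)}$ if and only if some $\mu_w(Q)$ is a triangular extension as in (c). Every acyclic quiver is in $\cp'$. Our classes $\cp^{(m)}$ contain $\cp'$, and should not be confused with the subclasses $\cp'_m$ of $\cp'$ considered in \cite{BM}.

\subsection{$c$-vectors and $g$-vectors}

We use the conventions of \cite{FZ4}. For $w\in W_I$, the matrix $C_w(Q)$ is defined by
$$\mu_w\begin{pmatrix}B(Q)\\E\end{pmatrix}=\begin{pmatrix}B(\mu_w(Q))\\C_w(Q)\end{pmatrix}.$$
Let $\bx_w=(x_{i;w})_{i\in I}$ be the labelled cluster obtained by applying $\mu_w$ to the initial seed of the coefficient-free cluster algebra of $Q$. Recall that mutation at $k$ of a seed with exchange matrix $(b_{ij})$ replaces $x_k$ by
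\begin{equation}\label{eq exchange}
x_k'=\frac{1}{x_k}\Big(\prod_{i\in I}x_i^{[b_{ik}]_+}+\prod_{i\in I}x_i^{[-b_{ik}]_+}\Big).
\end{equation}
Let $G_w(Q)$ be the matrix whose $i$-th column is the $g$-vector of $x_{i;w}$. The initial cluster variables have the standard basis vectors $e_i$ as their $g$-vectors. If the letter $i$ does not occur in $v$, then $G_w(Q)$ and $G_{wv}(Q)$ have the same $i$-th column. A vector is \emph{sign-coherent} if its entries are all nonnegative or all nonpositive.

\begin{theorem}[\cite{DWZ2,NZ}]\label{thm vectors}
Let $Q$ be a quiver and $w,w'\in W_I$.

(a) The columns of $C_w(Q)$ and the rows of $G_w(Q)$ are sign-coherent.

(b) $G_w(Q)^TC_w(Q)=E$.

(c) If $G_w(Q)=G_{w'}(Q)$, then $\bx_w=\bx_{w'}$.

(d) Let $k\in I$ and $B(Q)=(b_{ij})$. If $(g_j)_{j\in I}$ is a column of $G_w(Q)$, then the corresponding column $(g'_j)_{j\in I}$ of $G_{kw}(\mu_k(Q))$ is given by
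$$g'_k=-g_k,\qquad g'_j=g_j+[b_{jk}]_+g_k-b_{jk}\min(g_k,0)\quad(j\neq k).$$
\end{theorem}

Parts (a), (c) and (d) are conjectures of \cite{FZ4} which were proved for quivers in \cite{DWZ2}. Part (b) is the skew-symmetric case of the tropical duality of \cite{NZ}.

\subsection{Reddening sequences}

The following notion goes back to Keller \cite{Ke}. An element $w\in W_I$ is a \emph{reddening sequence} for $Q$ if all entries of $C_w(Q)$ are nonpositive.

\begin{theorem}[\cite{BDP,Mu2,BHIT}]\label{thm reddening}
Let $w$ be a reddening sequence for $Q$.

(a) $-C_w(Q)$ is a permutation matrix.

(b) Every full subquiver of $Q$ has a reddening sequence.

(c) If $C_w(Q)=-E$, then $kwk$ is a reddening sequence for $\mu_k(Q)$ for each $k\in I$.
\end{theorem}

Part (a) is \cite[Proposition 2.10]{BDP} and part (b) is \cite[Theorem 17]{Mu2}. Part (c) is the conjugation of reddening sequences in \cite{Mu2}, or the Rotation Lemma of \cite{BHIT}, in the case of the trivial permutation.

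The next two statements are due to Cao and Li. We include the proofs, since we need the precise form of the resulting reddening sequence.

\begin{lemma}[\cite{CL}]\label{lemma block}
Let $\widetilde B$ be an extension of $B(Q)$ and $\emptyset\neq J\subseteq I$. Let $P$ be the submatrix of $\widetilde B$ formed by the rows outside $J$ and the columns in $J$, and assume that $P$ has nonnegative entries. Then for each $w\in W_J$, the corresponding submatrix of $\mu_w(\widetilde B)$ is $P\,C_w(Q|_J)$. The entries whose row and column are both outside $J$ are the same in $\widetilde B$ and $\mu_w(\widetilde B)$.
\end{lemma}

\begin{proof}
We use induction on the length of $w$. Assume the statement for $w$, write $\mu_w(\widetilde B)=(b_{ij})$, and mutate at $k\in J$. Note that the $J\times J$ block of $(b_{ij})$ is $B(\mu_w(Q|_J))$. Let $\varepsilon\in\{\pm1\}$ be the sign of the $k$-th column of $C_w(Q|_J)$. Since $P$ is nonnegative, $\varepsilon b_{ik}\geq0$ for every row $i\notin J$. For such a row, \eqref{eq mutation} reads
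\begin{equation}\label{eq linear}
b'_{ik}=-b_{ik},\qquad b'_{ij}=b_{ij}+b_{ik}[\varepsilon b_{kj}]_+\quad(j\neq k).
\end{equation}
If $j\in I\setminus J$, then $\varepsilon b_{kj}=-\varepsilon b_{jk}\leq0$, so $b'_{ij}=b_{ij}$. On the columns in $J$, the rule \eqref{eq linear} is right multiplication by a matrix which does not depend on $i$. Right multiplication by the same matrix takes $C_w(Q|_J)$ to $C_{wk}(Q|_J)$. This proves the statement for $wk$.
\end{proof}

\begin{proposition}[\cite{CL}]\label{prop concatenation}
Let $(J,K)$ be a triangular decomposition of $Q$. If $\alpha\in W_J$ and $\beta\in W_K$ satisfy $C_\alpha(Q|_J)=-E$ and $C_\beta(Q|_K)=-E$, then $C_{\alpha\beta}(Q)=-E$.
\end{proposition}

\begin{proof}
The $K\times J$ block $N$ of $B(Q)$ is nonnegative. By Lemma \ref{lemma block} and skew-symmetry,
$$\mu_\alpha\begin{pmatrix}B(Q|_J)&-N^T\\N&B(Q|_K)\\E&0\\0&E\end{pmatrix}
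=\begin{pmatrix}*&N^T\\-N&B(Q|_K)\\-E&0\\0&E\end{pmatrix}.$$
The matrix on the right satisfies the hypothesis of Lemma \ref{lemma block} for the subset $K$. So in the last two block rows, $\mu_\beta$ preserves the columns in $J$ and changes the sign of the columns in $K$.
\end{proof}

\section{Uniform quivers}

From now on, we fix an integer $d\geq2$. The case $d=2$ is sufficient for the main result.

\begin{definition}\label{def uniform}
A quiver $Q$ with $B(Q)=(b_{ij})$ is \emph{uniform} if $d\mid b_{ij}$ and $d^2\nmid b_{ij}$ for all $i\neq j$.
\end{definition}

A uniform quiver has at least two arrows between any two vertices, so it is abundant in the sense of \cite{Wa}. Abundance can be lost under mutation, whereas uniformity cannot.

\begin{lemma}\label{lemma uniform}
Let $Q$ be a uniform quiver.

(a) All full subquivers of $Q$ and all the quivers $\mu_w(Q)$ are uniform.

(b) If $w$ is a reddening sequence for $Q$, then $C_w(Q)=G_w(Q)=-E$.
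\end{lemma}

\begin{proof}
(a) The statement on subquivers is clear. By \eqref{eq mutation}, a mutation either changes the sign of an entry of $B(Q)$ or adds a multiple of $d^2$ to it.

(b) By (a) and \eqref{eq mutation}, passing from $C_v(Q)$ to $C_{vk}(Q)$ changes the sign of the $k$-th column and adds multiples of $d$ to the other entries. Hence all off-diagonal entries of $C_w(Q)$ are divisible by $d$. As $-C_w(Q)$ is a permutation matrix, $C_w(Q)=-E$. Then $G_w(Q)=-E$ by Theorem \ref{thm vectors} (b).
\end{proof}

The proof of the following lemma is a version of the classical growth argument for Markov triples.

\begin{lemma}\label{lemma tree}
Let $Q$ be a uniform quiver. If $w\neq w'$ in $W_I$, then $\bx_w\neq\bx_{w'}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma uniform} (a), we may take the seed of $\bx_{w'}$ as the initial seed. So it is enough to show that $\bx_w$ differs from the initial cluster for each nonempty reduced word $w=k_1\cdots k_l$.

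Specialize all the initial cluster variables to $1$. By \eqref{eq exchange}, every cluster variable then has a positive value. We claim that after the mutations at $k_1,\dots,k_s$, where $s\geq1$, all values in the cluster are at least $1$, and the value $M_s$ at $k_s$ is maximal in the cluster and at least $2$.

This holds for $s=1$, with $M_1=2$. Assume it for $s<l$. Since $k_{s+1}\neq k_s$, the current quiver has at least two arrows between these two vertices. So one of the two monomials in the exchange relation at $k_{s+1}$ has value at least $M_s^2$, and the other has value at least $1$. The variable which is exchanged has value at most $M_s$. Therefore
$$M_{s+1}\geq\frac{M_s^2+1}{M_s}>M_s,$$
and the claim follows. In particular, the entry of $\bx_w$ at $k_l$ does not have value $1$.
\end{proof}

\begin{proposition}\label{prop reddening word}
Let $Q$ be a uniform quiver which has a reddening sequence.

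(a) $Q$ has exactly one reddening sequence in $W_I$. We denote it by $r(Q)$.

(b) Every letter of $I$ occurs in $r(Q)$.

(c) For each $u\in W_I$, the quiver $\mu_u(Q)$ has a reddening sequence, and
$$r(\mu_u(Q))=u^{-1}r(Q)\,u.$$
\end{proposition}

\begin{proof}
(a) If $w$ and $w'$ are reddening sequences, then $G_w(Q)=G_{w'}(Q)=-E$ by Lemma \ref{lemma uniform} (b). So $\bx_w=\bx_{w'}$ by Theorem \ref{thm vectors} (c), and $w=w'$ by Lemma \ref{lemma tree}.

(b) If $i$ did not occur in $r(Q)$, the $i$-th column of $G_{r(Q)}(Q)$ would be $e_i$ instead of $-e_i$.

(c) If $u$ is a single letter, this follows from Lemma \ref{lemma uniform}, Theorem \ref{thm reddening} (c) and part (a). The general case follows by induction on the length of $u$.
\end{proof}

We call $r(Q)$ the \emph{reddening word} of $Q$.

\section{Triangular decompositions of uniform quivers}

In this section, we show that the reddening word determines the triangular decompositions of every quiver in the mutation class.

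\begin{theorem}\label{thm criterion}
Let $Q$ be a uniform quiver which has a reddening sequence, and $(J,K)$ a partition of $I$. Then the following are equivalent.

(a) $(J,K)$ is a triangular decomposition of $Q$.

(b) $r(Q)=\alpha\beta$ for some $\alpha\in W_J$ and $\beta\in W_K$.

\noindent In this case, $\alpha=r(Q|_J)$ and $\beta=r(Q|_K)$.
\end{theorem}

\begin{proof}
The quivers $Q|_J$ and $Q|_K$ are uniform, and they have reddening sequences by Theorem \ref{thm reddening} (b). So their reddening words are defined.

Assume (a). By Lemma \ref{lemma uniform} (b) and Proposition \ref{prop concatenation}, the product $r(Q|_J)\,r(Q|_K)$ is a reddening sequence for $Q$. It equals $r(Q)$ by Proposition \ref{prop reddening word} (a). This proves (b). It also proves the last statement, since $W_J\cap W_K$ is trivial.

Conversely, assume (b). No letter of $K$ occurs in $\alpha$, so the $j$-th column of $G_\alpha(Q)$ is $e_j$ for $j\in K$. No letter of $J$ occurs in $\beta$, and $G_{\alpha\beta}(Q)=-E$, so the $k$-th column of $G_\alpha(Q)$ is $-e_k$ for $k\in J$.

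Write $B(Q)=(b_{ij})$, and fix $k\in J$ and $j\in K$. Applying Theorem \ref{thm vectors} (d) to the columns $e_j$ and $-e_k$, we find that the $j$-th row of $G_{k\alpha}(\mu_k(Q))$ has the entry $1$ in column $j$, and the entry
$$-[b_{jk}]_++b_{jk}=-[-b_{jk}]_+$$
in column $k$. This row is sign-coherent by Theorem \ref{thm vectors} (a). Hence $b_{jk}\geq0$, which means that there is no arrow from $j$ to $k$. This proves (a).
\end{proof}

\begin{corollary}\label{cor cuts}
Let $Q$ be a uniform quiver which has a reddening sequence, $w$ a cyclically reduced conjugate of $r(Q)$, and $(J,K)$ a partition of $I$. Then $(J,K)$ is a triangular decomposition of some quiver $\mu_u(Q)$ if and only if some cyclic rotation of $w$ consists of a word in the letters of $J$ followed by a word in the letters of $K$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm criterion} and Proposition \ref{prop reddening word} (c), the first condition says that $w$ is conjugate to an element $\alpha\beta$ with $\alpha\in W_J$ and $\beta\in W_K$. Such an element is the reddening word of some $\mu_u(Q)$, so $\alpha$ and $\beta$ are nonempty by Proposition \ref{prop reddening word} (b). Then $\alpha\beta$ is cyclically reduced, and hence is a cyclic rotation of $w$. Conversely, every cyclic rotation of $w$ is conjugate to $w$.
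\end{proof}

For $m\geq1$, we define subsets $\calr_m(I)\subseteq W_I$ by induction on $|I|$. If $I=\{i\}$, let $\calr_m(I)$ consist of the word $i$. If $|I|\geq2$, let $\calr_m(I)$ consist of all conjugates in $W_I$ of the products $\alpha\beta$, where $(J,K)$ is a partition of $I$ with $\min(|J|,|K|)\leq m$, and $\alpha\in\calr_m(J)$, $\beta\in\calr_m(K)$.

\begin{theorem}\label{thm words}
A uniform quiver $Q$ is in $\cp^{(m)}$ if and only if it has a reddening sequence and $r(Q)\in\calr_m(I)$. Moreover, every element of $\calr_m(I)$ is the reddening word of a uniform quiver.
\end{theorem}

\begin{proof}
We use induction on $|I|$. The case $|I|=1$ is clear, so let $|I|\geq2$.

If $Q\in\cp^{(m)}$, then some $Q'=\mu_u(Q)$ has a triangular decomposition $(J,K)$ with $\min(|J|,|K|)\leq m$ and $Q'|_J,Q'|_K\in\cp^{(m)}$. By induction, these two uniform quivers have reddening words $\alpha\in\calr_m(J)$ and $\beta\in\calr_m(K)$. By Lemma \ref{lemma uniform} (b) and Proposition \ref{prop concatenation}, $\alpha\beta$ is a reddening sequence for $Q'$. So $Q$ has the reddening word $u\alpha\beta u^{-1}\in\calr_m(I)$.

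Conversely, let $r(Q)=u\alpha\beta u^{-1}$, with $J,K,\alpha,\beta$ as in the definition of $\calr_m(I)$. Then $Q'=\mu_u(Q)$ has the reddening word $\alpha\beta$. By Theorem \ref{thm criterion}, it is a triangular extension of $Q'|_J$ and $Q'|_K$, whose reddening words are $\alpha$ and $\beta$. These two quivers are in $\cp^{(m)}$ by induction, and therefore so is $Q$.

Finally, given such an element $u\alpha\beta u^{-1}$, choose uniform quivers on $J$ and $K$ with reddening words $\alpha$ and $\beta$. Let $Q'$ be obtained from their disjoint union by adding $d$ arrows from each vertex of $J$ to each vertex of $K$. Then $Q'$ is uniform, and $\mu_{u^{-1}}(Q')$ has the required reddening word.
\end{proof}

\section{Widths of the quivers in $\cp$}

We begin with two elementary restrictions on the width.

\begin{lemma}\label{lemma small}
(a) $\cp^{(2)}=\cp^{(1)}$.

(b) A quiver in $\cp$ with at most $2m+1$ vertices is in $\cp^{(m)}$.
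\end{lemma}

\begin{proof}
(a) It is enough to show that a triangular extension $Q$ of a quiver in $\cp^{(1)}$ and a quiver with two vertices $a,b$ is in $\cp^{(1)}$. We may assume that there is no arrow from $b$ to $a$. If no arrow enters $\{a,b\}$ from outside, we obtain $Q$ by adding first $b$ and then $a$ as a source. If no arrow leaves $\{a,b\}$, we add first $a$ and then $b$ as a sink.

(b) Each triangular extension used in the construction of such a quiver has at most $2m+1$ vertices, so one of its two parts has at most $m$ vertices.
\end{proof}

We now construct quivers which show that there are no other restrictions.

\begin{construction}\label{construction}
Let $J=\{j_1,\dots,j_p\}$ and $K=\{k_1,\dots,k_q\}$ be disjoint sets with $p,q\geq3$. Let $H_J$ be the acyclic quiver with $d$ arrows from $j_s$ to $j_t$ for all $s<t$, and define $H_K$ in the same way. Choose reduced words $u\in W_J$ and $v\in W_K$ such that
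\begin{itemize}
\item $u$ begins with $j_2$ and contains every letter of $J$;
\item $v$ begins with $k_2$ and contains every letter of $K$.
\end{itemize}
For example, one can take $u=j_2j_1j_3j_4\cdots j_p$. Let $Q(u,v)$ be the quiver obtained from the disjoint union of $\mu_u(H_J)$ and $\mu_v(H_K)$ by adding $d$ arrows from each vertex of $J$ to each vertex of $K$.
\end{construction}

\begin{lemma}\label{lemma word}
The quiver $Q(u,v)$ is uniform, and its reddening word is $w_Jw_K$, where
$$w_J=u^{-1}\,j_1j_2\cdots j_p\,u,\qquad w_K=v^{-1}\,k_1k_2\cdots k_q\,v.$$
The word $w_Jw_K$ is cyclically reduced as written.
\end{lemma}

\begin{proof}
Uniformity follows from Lemma \ref{lemma uniform} (a). Repeated use of Proposition \ref{prop concatenation} gives $r(H_J)=j_1\cdots j_p$, so $r(\mu_u(H_J))=w_J$ by Proposition \ref{prop reddening word} (c). Likewise $r(\mu_v(H_K))=w_K$, and Proposition \ref{prop concatenation} gives $r(Q(u,v))=w_Jw_K$. Since $p\geq3$, the first letter $j_2$ of $u$ differs from both $j_1$ and $j_p$. So $w_J$ is reduced as written, and the same holds for $w_K$. These two words have no common letter, so their product is cyclically reduced.
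\end{proof}

\begin{proposition}\label{prop unique}
If $(L,M)$ is a triangular decomposition of a quiver obtained from $Q(u,v)$ by a sequence of mutations, then $\{L,M\}=\{J,K\}$. In particular, no quiver in the mutation class of $Q(u,v)$ has a source or a sink.
\end{proposition}

\begin{proof}
Write the word $w_Jw_K$ around a circle, and colour each position by $L$ or $M$ according to the set which contains its letter. By Corollary \ref{cor cuts} and Lemma \ref{lemma word}, the colour changes at exactly two of the gaps between adjacent positions.

Suppose that one of these gaps lies between two letters of $w_J$. The word $w_J$ begins and ends with the same letter $z$, namely the last letter of $u$. So the number of changes of colour inside $w_J$ is even, and both gaps lie inside $w_J$. Hence the positions of one colour, say $L$, form an interval $S$ in $w_J$ which does not contain the first position of $w_J$. In particular $z\notin L$.

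Let $a$ be a letter in $S$. Then $a\in J$, so $a$ occurs both in the prefix $u^{-1}$ and in the suffix $u$ of $w_J$. All these occurrences have colour $L$, so they lie in $S$. Since $S$ is an interval in $w_J$, it contains the middle factor $j_1\cdots j_p$. This factor contains the letter $z$, so $z\in L$, a contradiction.

In the same way, neither gap lies between two letters of $w_K$. So the colour changes exactly at the two places where $w_J$ and $w_K$ meet, and $\{L,M\}=\{J,K\}$. A source or a sink would give a triangular decomposition with a part of size one, which is impossible since $p,q\geq3$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm main}
Let $n,m\geq1$. There is a quiver in $\cp$ with $n$ vertices and width $m$ if and only if $m=1$ or $3\leq m\leq n/2$. In the latter case, there are infinitely many mutation classes of such quivers up to isomorphism. In particular,
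$$\cp'=\cp^{(1)}=\cp^{(2)}\subsetneq\cp^{(3)}\subsetneq\cp^{(4)}\subsetneq\cdots\subsetneq\cp.$$
\end{theorem}

\begin{proof}
Acyclic quivers have width $1$. If a quiver with $n$ vertices has width $m\geq2$, then it is not in $\cp^{(m-1)}$. So Lemma \ref{lemma small} gives $m\geq3$ and $n\geq2m$.

Conversely, let $3\leq m\leq n/2$, and apply Construction \ref{construction} with $p=m$ and $q=n-m$. The quivers $\mu_u(H_J)$ and $\mu_v(H_K)$ are mutation equivalent to acyclic quivers, so they are in $\cp^{(1)}$. Hence $Q(u,v)\in\cp^{(m)}$. By Proposition \ref{prop unique}, both parts of every triangular decomposition in its mutation class have at least $m$ vertices. So $Q(u,v)\notin\cp^{(m-1)}$, and its width is $m$.

By Proposition \ref{prop reddening word} (c), the length of a cyclically reduced conjugate of the reddening word is invariant under mutations and isomorphisms. For $Q(u,v)$ this length is $n+2\ell(u)+2\ell(v)$, where $\ell$ denotes the length of a reduced word. Since $u$ can be chosen arbitrarily long, we obtain infinitely many mutation classes.
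\end{proof}

\begin{corollary}\label{cor P and P'}
The classes $\cp$ and $\cp'$ contain the same quivers with $n$ vertices if and only if $n\leq5$.
\end{corollary}

\begin{example}\label{example six}
Take $d=2$, $J=\{1,2,3\}$, $K=\{4,5,6\}$, $u=2\,1\,3$ and $v=5\,4\,6$. Mutating $H_J$ at $2$, $1$, $3$ in this order gives oriented triangles with multiplicities $(2,2,6)$, $(2,6,10)$ and $(6,10,58)$. So $Q(u,v)$ is the quiver in Figure 1.
\[
\xymatrix@C=1.4pc@R=1pc{
&1\ar[ddr]^{6}&&&&4\ar[ddr]^{6}&\\
&&&\Longrightarrow&&&\\
2\ar[uur]^{58}&&3\ar[ll]^{10}&&5\ar[uur]^{58}&&6\ar[ll]^{10}
}
\]
\begin{center}
Figure 1. A quiver in $\cp\setminus\cp'$. The labels are multiplicities, and $\Longrightarrow$ stands\\ for two arrows from each of $1,2,3$ to each of $4,5,6$.
\end{center}
\medskip
Its reddening word is
$$3\,1\,2\,1\,2\,3\,2\,1\,3\;\;6\,4\,5\,4\,5\,6\,5\,4\,6.$$
Every letter occurs more than once in this cyclically reduced word. So Corollary \ref{cor cuts} shows directly that no sequence of mutations produces a source or a sink.
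\end{example}

\begin{remark}
Since $Q(u,v)\in\cp$, it has a rigid potential over $\mathbb{C}$ with finite-dimensional Jacobian algebra \cite[Section 4]{La}. By \cite{DWZ1}, all iterated mutations of this quiver with potential have finite-dimensional Jacobian algebras, whose quivers are the corresponding mutations of $Q(u,v)$. Proposition \ref{prop unique} shows that none of these algebras is a one-point extension or a one-point coextension.
\end{remark}

\end{document}
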